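\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\ii{\mathrm i}
\def\HH{\mathcal H}
\def\EE{\mathcal E}
\def\KK{\mathcal K}
\def\OO{\mathcal C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand\dpr[1]{\langle #1\rangle}

\begin{document}

\title{Convexity of periodic Toda Hamiltonians via Lax spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hamiltonian of the periodic Toda lattice attached to any affine Dynkin diagram, twisted or not, is a strictly convex function of the action variables. The actions are globally defined and fill a closed orthant. At every point of this orthant the Hessian is positive definite and has nonnegative entries. This extends a theorem of Henrici and Kappeler for the usual Toda chain to all types, including the exceptional ones. The spectrum of the Lax matrix is described by a linear integral equation with a nonnegative kernel, and this leads to a formula for the Hessian as a sum of squares. As an application, the KAM and Nekhoroshev theorems apply near every Liouville torus of every such lattice.
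\end{abstract}

\maketitle

\section{Introduction}

The stability of an integrable system under perturbation depends on how its Hamiltonian is expressed through the action variables. The KAM theorem asks for a nondegenerate Hessian, and the sharpest form of Nekhoroshev's theorem asks for convexity. These conditions are hard to verify on a given torus, because the actions are transcendental functions of the integrals. A basic example is the periodic Toda chain
\begin{equation}\label{todaA}
H=\frac12\sum_{k=1}^N p_k^2+\sum_{k=1}^N e^{x_k-x_{k+1}},\qquad x_{N+1}=x_1,
\end{equation}
taken in the centre of mass frame. Its Lax matrix is a periodic Jacobi matrix $L(w)$ with
\begin{equation}\label{curveA}
\det(\lambda-L(w))=\Delta(\lambda)-w-w^{-1}.
\end{equation}
The set where $|\Delta|\le2$ consists of $N$ real intervals separated by $N-1$ gaps. The actions, found by Flaschka and McLaughlin \cite{FM}, are
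\begin{equation}\label{actA}
I_k=\frac1\pi\int_{k\text{-th gap}}\operatorname{arccosh}\frac{|\Delta(\lambda)|}2\,d\lambda .
\end{equation}
Henrici and Kappeler computed the Birkhoff normal form of \eqref{todaA} to fourth order \cite{HK1}. They then proved that $H$ is a strictly convex function of the actions in the open orthant $I_k>0$ and near the origin \cite{HK2}. Their proof combines the normal form with a version of Krichever's nondegeneracy theorem \cite{Kr1,BK}, which concerns differentials on the hyperelliptic curve defined by \eqref{curveA}.

\medskip

Bogoyavlensky \cite{B} found analogues of \eqref{todaA} for the other simple Lie algebras, and there is in fact one such lattice for each affine Dynkin diagram. Their integrability and the linearisation of their flows were established in \cite{AvM,RS}, see also \cite{GW}. Their spectral curves are the Seiberg--Witten curves of pure gauge theories \cite{MW}. In general these curves are not hyperelliptic and their genus exceeds the number of degrees of freedom, so the argument of \cite{HK2} does not carry over. As far as we know, it has remained open whether these Hamiltonians are convex, and even whether they are nondegenerate on every torus.

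We answer both questions affirmatively for all affine diagrams (Theorem \ref{main}). The result includes the faces of the action orthant, where the tori degenerate. It also shows that every frequency is a nondecreasing function of every action.

The idea is to treat the spectrum of $L(w)$ as a single function with values in the Cartan subalgebra, as in the theory of cameral covers \cite{D}. Colour the Dynkin diagram in two colours. As a function of $w+w^{-1}$, the spectrum then has one real branch point for each vertex, to the right or to the left of $[-2,2]$ according to the colour. Its jumps solve a linear integral equation whose kernel is nonnegative and monotone in the branch points. Hence the Jacobian matrix of the actions with respect to the branch points has a nonnegative inverse. On the other hand, a contour integration shows that the Hessian is diagonal in the differentials of the branch points, and this inverse controls the signs of the diagonal terms.

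Several ingredients have precedents. The two-coloured configuration of branch points is the one found by K.~Saito in his study of real discriminants \cite{S}; we give an independent construction, since we need the monotonicity. Integral equations of the same shape occur in Kostov's $ADE$ models \cite{Ko}. Residue formulae for derivatives of periods are a standard tool of Whitham theory \cite{Kr2}.

Section \ref{s2} states the main theorem and recalls the Lax matrices. Their spectrum is described in Section \ref{s3}, and the actions are constructed in Section \ref{s4}. In Section \ref{s5} we compute the Hessian and prove the theorem for untwisted diagrams. Section \ref{s6} treats the remaining diagrams and the application to stability.

\section{Toda lattices and their Lax matrices}\label{s2}

\subsection{}
Let $V$ be a Euclidean space of dimension $n$. We extend its scalar product bilinearly to $V_\CC$ and write $\alpha^\vee=2\alpha/|\alpha|^2$. Let $\alpha_0,\dots,\alpha_n$ be vectors spanning $V$ such that $(\dpr{\alpha_i,\alpha_j^\vee})$ is an indecomposable Cartan matrix of affine type. The associated Toda lattice has phase space $X=V\times V$ and Hamiltonian
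\begin{equation}\label{toda}
H=\frac12\dpr{p,p}+\sum_{i=0}^n g_ie^{\dpr{\alpha_i,x}},\qquad g_i>0 .
\end{equation}
The $\alpha_i$ satisfy a relation $\sum k_i\alpha_i=0$ with positive coprime integers $k_i$. Therefore $H$ is proper and has a unique critical point $o\in X$, which is a nondegenerate minimum.

\begin{theorem}\label{main}
(i) There are real-analytic functions $I_1,\dots,I_n$ on $X$ whose flows define an effective action of $\R^n/2\pi\Z^n$. The map $I\colon X\to\R^n_{\ge0}$ is proper and surjective, and $H=\HH(I)$ with $\HH$ real-analytic on $\R^n_{\ge0}$ up to the boundary.

(ii) At every point of $\R^n_{\ge0}$, the matrix $(\partial^2\HH/\partial I_i\partial I_j)$ is positive definite and has nonnegative entries. At $I=0$ it is diagonal.
\end{theorem}

\subsection{}
Until Section \ref{s6} we assume that $n\ge2$, that $\alpha_1,\dots,\alpha_n$ are the simple roots of a reduced irreducible root system $R$, and that $-\alpha_0$ is its highest root. Let $W$ be the Weyl group, $s_i$ the simple reflections and $C\subset V$ the open Weyl chamber. Let $h=\sum k_i\ge3$ be the Coxeter number, so that $|R|=nh$, and put $\nu=1/h$. Choose homogeneous generators $P_1,\dots,P_n$ of $\R[V]^W$ with $P_1(\lambda)=\frac12\dpr{\lambda,\lambda}$. Their degrees satisfy $2\le d_j<d_n=h$ for $j<n$.

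Let $\mathfrak g$ be the simple Lie algebra with Cartan subalgebra $V_\CC$ and root system $R$, and let $G$ be its adjoint group. The $P_j$ and the scalar product extend to invariants of $\mathfrak g$. Choose root vectors with $[E_\alpha,E_{-\alpha}]=\alpha$ and $E_\alpha^*=E_{-\alpha}$, where $*$ is the Hermitian conjugation given by a compact real form. The Lax matrix is
\[
L(w)=p+\sum_{i=0}^n\ell_i\bigl(w^{\delta_{i0}}E_{\alpha_i}+w^{-\delta_{i0}}E_{-\alpha_i}\bigr),\qquad \ell_i=\sqrt{g_i}\,e^{\dpr{\alpha_i,x}/2}.
\]
For $|w|=1$ it is Hermitian, hence conjugate to an element of $V$.

By invariance under the maximal torus, a term of $P_j(L(w))$ proportional to $w^m$ contains the coefficient of $E_{\alpha_i}$ exactly $mk_i$ more times than that of $E_{-\alpha_i}$. Its degree is thus at least $|m|h$. So $w$ occurs only for $j=n$, with coefficient $\gamma=P_n(\sum\ell_iE_{\alpha_i})$. This is a multiple of the constant $\prod\ell_i^{k_i}$. It is nonzero, because $\sum\ell_iE_{\alpha_i}$ is regular semisimple \cite{K} and the other $P_j$ vanish on it. Multiplying $E_{\pm\alpha_0}$ by conjugate phases, we make $\gamma>0$. Then
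\begin{equation}\label{spec}
P_j(L(w))=u_j+\delta_{jn}\gamma\zeta,\qquad\zeta=w+w^{-1},
\end{equation}
where $u_1=H,u_2,\dots,u_n$ are real functions on $X$. They are functionally independent, since the leading term of $u_j$ in $p$ is $P_j(p)$.

\subsection{}
We will use the standard Lax equations \cite{AvM,RS}. Let $P=\sum t_jP_j$ and $F=\sum t_ju_j$ with $t_j\in\R$, and let $M=\nabla P(L(w))\in\mathfrak g[w,w^{-1}]$. Write $M=M_>+M_0+M_<$, where $M_0\in V_\CC$ and $M_>$, $M_<$ are the components along the positive and the negative affine roots. Then the Hamiltonian flow of $F$ satisfies
\begin{equation}\label{lax}
\dot L=[L,M_+]=[L,M_-],\qquad M_+=M_>+\tfrac12M_0,\quad M_-=M_+-M .
\end{equation}
Here $M_\pm$ is polynomial in $w^{\pm1}$. In particular, the $u_j$ are in involution.

\section{Spectrum of the Lax matrix}\label{s3}

In this section we solve the equations $P_j(\lambda)=u_j+\delta_{jn}\gamma\zeta$ for $\lambda\in V_\CC$, taking the branch points as parameters. From now on the indices $i,j,k$ run from $1$ to $n$.

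\subsection{}
Choose signs $\epsilon_i=\pm1$ which are opposite at adjacent vertices of the Dynkin diagram of $R$. Put $A_{ij}=2\delta_{ij}-\dpr{\alpha_i,\alpha_j^\vee}\ge0$. The Perron--Frobenius eigenvalue of $A$ is $2\cos\pi\nu$; let $(m_i)$ be a positive eigenvector. For $c\in\R^n_{>0}$ we define an operator on $n$-tuples of functions on $(0,\infty)$:
\[
(\KK\rho)_i(r)=\frac{\sqrt{(r-c_i)_+}}{2\pi}\sum_jA_{ij}\int_{c_j}^\infty\frac{\rho_j(t)\,dt}{(r+t)\sqrt{c_i+t}}\,.
\]

\begin{lemma}\label{rho}
Let $\rho^0_i(r)=m_ir^\nu$. Then $\KK^N\rho^0$ converges to a solution $\rho\ge0$ of $\rho=\KK\rho$, and $\rho-\rho^0$ is bounded. This solution is continuous in $(r,c)$, nonincreasing in each $c_k$, and homogeneous of degree $\nu$ in $(r,c)$.
\end{lemma}

\begin{proof}
Put $K_0(r,t)=\sqrt r/\bigl(2\pi(r+t)\sqrt t\bigr)$, so that
\begin{equation}\label{beta}
\int_0^\infty K_0(r,t)\,t^\mu\,dt=\frac{r^\mu}{2\cos\pi\mu}\qquad(|\mu|<\tfrac12).
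\end{equation}
The kernel of $\KK$ is $A_{ij}K_0(r,t)\chi_{ij}(r,t)$, where
\[
\chi_{ij}=\sqrt{(1-c_i/r)_+}\,\sqrt{t/(t+c_i)}\;\mathbf 1_{t>c_j}\in[0,1].
\]
With $b=\max c_k$ we have
\[
1-\chi_{ij}\le\min(1,b/r)+\min(1,b/t)\le(b/r)^\nu+(b/t)^\nu.
\]
By \eqref{beta} with $\mu=\nu$ and $\mu=0$, it follows that $0\le\rho^0-\KK\rho^0\le\mathrm{const}\cdot b^\nu$. Also, $\KK$ has norm at most $\cos\pi\nu<1$ with respect to $\sup_{i,r}|\rho_i(r)|/m_i$. So the series $\sum_N\KK^N(\rho^0-\KK\rho^0)$ converges uniformly in $r$ and locally uniformly in $c$. Each $\KK^N\rho^0$ is nonnegative, continuous, homogeneous and nonincreasing in each $c_k$, and these properties pass to the limit.
\end{proof}

\subsection{}
Define $\lambda(\zeta)\in V_\CC$ by
\begin{equation}\label{lam}
\dpr{\alpha_i,\lambda(\zeta)}=a_i(\epsilon_i\zeta),\qquad a_i(r)=\sqrt{c_i-r}\;G_i(r),\qquad
G_i(r)=\sum_jA_{ij}\int_{c_j}^\infty\frac{\rho_j(t)\,dt}{(r+t)\sqrt{c_i+t}}\,.
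\end{equation}
This function is holomorphic off the real cuts $\epsilon_i\zeta\ge c_i$, and $\lambda(\bar\zeta)=\overline{\lambda(\zeta)}$. Each $G_i$ is positive and decreasing on $[0,\infty)$. In particular $\lambda(0)\in C$, and $\rho_i(r)=\sqrt{r-c_i}\,G_i(r)/2\pi>0$ for $r>c_i$.

For real $\zeta$ put $S(\zeta)=\{i:\epsilon_i\zeta>c_i\}$. The roots $\alpha_i$ with $i\in S(\zeta)$ are mutually orthogonal. Let $s_\zeta$ be the product of their reflections, and set
\[
V_\zeta=\{v\in V_\CC:\bar v=s_\zeta v\}.
\]
Thus $v\in V_\zeta$ means that $\re v$ is orthogonal to these roots and $\im v$ lies in their span. Note that the scalar product takes real values on $V_\zeta$.

\begin{prop}\label{sol}
(i) The function $\lambda$ extends continuously to both sides of the real axis. Its boundary values at $\zeta$ lie in $V_\zeta$, and they are real only if $S(\zeta)=\emptyset$.

(ii) The scale of $(m_i)$ and the overall sign of $(\epsilon_i)$ can be chosen, independently of $c$, so that
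\begin{equation}\label{Plam}
P_j(\lambda(\zeta))=u_j(c)+\delta_{jn}\gamma\zeta\qquad\text{with }u_j(c)\in\R .
\end{equation}

(iii) We have $\prod_{\alpha\in R}\dpr{\alpha,\lambda(\zeta)}=D_0\prod_i(\zeta-\epsilon_ic_i)$, where $D_0\ne0$ does not depend on $c$. The only roots vanishing on $\lambda(\zeta)$ are the $\pm\alpha_i$ with $\epsilon_ic_i=\zeta$.
\end{prop}

\begin{proof}
The $\rho_j$ are locally H\"older continuous, so the Cauchy integrals in \eqref{lam} have continuous boundary values. Take $\zeta=\epsilon(r+\ii0)$ with $r>0$ and $\epsilon=\pm1$. If $\epsilon_i=\epsilon$, then $\im\dpr{\alpha_i,\lambda}=-2\pi\rho_i(r)$, and $\re\dpr{\alpha_i,\lambda}=0$ when $r>c_i$. If $\epsilon_j=-\epsilon$, then $\im\dpr{\alpha_j,\lambda}=\pi\sum_iA_{ji}\rho_i(r)$ by the Plemelj formula. Hence
\[
\im\lambda=-\pi\sum_{i\in S(\zeta)}\rho_i(r)\,\alpha_i^\vee ,
\]
which proves (i).

We have $G_j(t)=O(|t|^{\nu-1/2})$ for $\re t\ge0$. So $\rho_j=O(t^\nu)$ and $\rho_j'=O(t^{\nu-1})$ as $t\to+\infty$. The usual estimate for Cauchy integrals then gives $\lambda=O(|\zeta|^\nu)$, uniformly up to the cuts. Moreover, $G_i(r)\sim2\pi m_ir^{\nu-1/2}$ along non-real rays, by \eqref{beta}. So $\lambda\sim\zeta^\nu v_\infty$ along rays in the upper half-plane, where $v_\infty\ne0$ does not depend on $c$.

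By (i), $P_j(\lambda(\zeta))$ has no jumps. It is therefore entire, real on $\R$, and $O(|\zeta|^{d_j/h})$. For $j<n$ it is constant, and $P_j(v_\infty)=0$. For $j=n$ it is linear with slope $P_n(v_\infty)$, which is nonzero because $v_\infty\ne0$. Rescaling $(m_i)$ and, if necessary, reversing all $\epsilon_i$ makes the slope equal to $\gamma$. This proves (ii).

In the same way, $\prod_\alpha\dpr{\alpha,\lambda}$ is a polynomial of degree at most $n$, in which the coefficient of $\zeta^n$ is $D_0=\prod_\alpha\dpr{\alpha,v_\infty}$. It is nonzero at $\zeta=0$. The factors $\dpr{\alpha_i,\lambda}^2=(c_i-\epsilon_i\zeta)G_i(\epsilon_i\zeta)^2$ already give it $n$ zeros, counted with multiplicity. So $D_0\neq0$ and no other factor vanishes anywhere. This proves (iii).
\end{proof}

\subsection{}
Let $U\subset\R^n$ be the image of $C$ under $(P_1,\dots,P_n)$. This is an open set diffeomorphic to $C$.

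\begin{prop}\label{coord}
The map $c\mapsto u(c)$ is a real-analytic diffeomorphism $\R^n_{>0}\to U$. Away from the points $\epsilon_ic_i$, on either side of the cuts, $\lambda$ is analytic in $(\zeta,u)$. Furthermore:

(a) As $\zeta\to\infty$ with $\im\zeta\ge0$, we have $\lambda=\zeta^\nu v_\infty+O(|\zeta|^{-\nu})$, and all derivatives of $\lambda$ in $u$ are $O(|\zeta|^{-\nu})$.

(b) Let $\zeta_*$ be a branch point and $S=\{i:\epsilon_ic_i=\zeta_*\}$. For nearby $(\zeta,u)$ with $\im\zeta\ge0$,
\begin{equation}\label{loc}
\lambda=\lambda^\perp+\frac12\sum_{i\in S}\sqrt{c_i-\epsilon_i\zeta}\;G_i(\epsilon_i\zeta)\,\alpha_i^\vee ,
\end{equation}
where $\lambda^\perp$ is orthogonal to these $\alpha_i$, and $\lambda^\perp$ and $G_i$ are holomorphic in $(\zeta,u)$.
\end{prop}

\begin{proof}
The map $c\mapsto\lambda(0)\in C$ is continuous. It is injective: $\lambda(0)$ determines $u$, hence the function $\lambda$ by \eqref{Plam}, and $c_i$ is the positive zero of $a_i$. It is proper by Proposition \ref{sol}(iii). Indeed, the $\epsilon_ic_i$ are the roots of a polynomial whose coefficients are polynomials in $u$, whose leading coefficient is fixed, and whose constant term does not vanish on $U$. By invariance of domain, $c\mapsto u(c)$ is a homeomorphism onto $U$.

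Where $\lambda$ is regular, it is analytic by \eqref{Plam} and the inverse function theorem. Since $v_\infty$ is regular, for large $\zeta$ the vector $\zeta^{-\nu}\lambda$ is a holomorphic function of the small quantities $u_j\zeta^{-d_j\nu}$. As $d_j\ge2$, this gives (a).

The stabiliser $W_S$ of $\lambda(\zeta_*)$ is generated by the reflections it contains, which are the commuting $s_i$ with $i\in S$. The map $V_\CC/W_S\to V_\CC/W$ is a local isomorphism at this point. Hence $\lambda^\perp$ and $\dpr{\alpha_i,\lambda}^2$, $i\in S$, are holomorphic in $(\zeta,u)$. Each of the latter has a simple zero at $\zeta=\epsilon_ic_i$. This proves (b) and shows that $c$ is analytic in $u$.

Finally, let $\delta$ be a tangent vector to $U$ with $\delta c=0$. Then $\delta\lambda$ is bounded by (b), tends to zero at infinity by (a), and has boundary values in $V_\zeta$. So each $P_j(\delta\lambda)$ is an entire function vanishing at infinity. It follows that $\delta\lambda=0$, and so $\delta u=0$.
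\end{proof}

Put $\OO=[2,\infty)^n$. The set $u(\OO)$ is closed in $\R^n$, since a bound on $u$ gives a bound on $c$.

\begin{lemma}\label{image}
The values of $(u_1,\dots,u_n)$ on $X$ lie in $u(\OO)$.
\end{lemma}

\begin{proof}
The Hermitian element $L(\ii)$ is regular on a dense subset of $X$, since its discriminant is a nonzero polynomial in $p$. On this subset $u\in U$, so $u=u(c)$ for some $c$. Comparing \eqref{spec} for $|w|=1$ with \eqref{Plam}, we see that $\lambda$ is real on $[-2,2]$. By Proposition \ref{sol}(i), $c\in\OO$. The lemma follows by taking closures.
\end{proof}

\section{Action variables}\label{s4}

\subsection{}
For $c\in\OO$ define
\begin{equation}\label{act}
I_i=\frac1\pi\int_2^{c_i}\dpr{\alpha_i^\vee,\lambda(\epsilon_ir)}\frac{dr}{\sqrt{r^2-4}}=(c_i-2)N_i(c).
\end{equation}
Substituting $r=2+t(c_i-2)$, we find that
\begin{equation}\label{N}
N_i=\frac2{\pi|\alpha_i|^2}\int_0^1G_i(r)\sqrt{\frac{1-t}{t(r+2)}}\;dt .
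\end{equation}
By Proposition \ref{coord}, $G_i(r)$ is analytic in $(r,c)$ for $r>0$. (The other branch points of the same colour do not affect it, because their roots are orthogonal to $\alpha_i$.) Hence $N_i$ is analytic and positive in a neighbourhood of $\OO$.

\begin{prop}\label{jac}
On $\OO$, the matrix $J_{ik}=\partial I_i/\partial c_k$ has positive diagonal entries and nonpositive off-diagonal entries. It is invertible, and $J^{-1}$ has nonnegative entries. The map $c\mapsto I$ is a diffeomorphism $\OO\to\R^n_{\ge0}$, analytic up to the boundary.
\end{prop}

\begin{proof}
By Lemma \ref{rho}, $G_i(r)$ is nonincreasing in each $c_k$ for $r>0$. So $J_{ik}\le0$ for $k\ne i$. Next, $a_i$ is homogeneous of degree $\nu$ in $(r,c)$ and decreasing in $r\in(0,c_i)$. Therefore, for $c_i>2$,
\begin{equation}\label{euler}
\sum_kJ_{ik}c_k=\frac2{\pi|\alpha_i|^2}\int_2^{c_i}\bigl(\nu a_i(r)-ra_i'(r)\bigr)\frac{dr}{\sqrt{r^2-4}}\ge\nu I_i>0 .
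\end{equation}
For $c_i=2$ the left-hand side equals $2N_i>0$. So the matrix $(J_{ik}c_k)$ has nonpositive off-diagonal entries and positive row sums. Such a matrix has the form $D(1-B)$, with $D$ positive diagonal and $B\ge0$ having row sums less than $1$. Its inverse $\sum_m B^mD^{-1}$ is nonnegative.

The matrix $(J_{ik}c_k)$ is the Jacobian in the coordinates $\log c_k$. Its average along a segment has the same two properties and is thus invertible. So $c\mapsto I$ is injective. If $c_k=b$ is the largest coordinate of $c$, then $I_k(c)\ge I_k(b,\dots,b)$, which tends to infinity with $b$ by \eqref{euler}. So the map is proper. It is a local diffeomorphism, and $I_i=0$ exactly when $c_i=2$. Hence it maps the interior of $\OO$ onto $\R^n_{>0}$, and $\OO$ onto $\R^n_{\ge0}$.
\end{proof}

\subsection{}
Let all $c_i>2$, and write $c_i=2\cosh y_i$ with $y_i>0$. Put $w=e^z$ and define
\[
Z(z)=\int_0^z\lambda(2\cosh z')\,dz',\qquad0\le\im z\le\pi .
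\]
The branch points are $z=\pm y_i$ for $\epsilon_i=1$, and $z=\pm y_i+\pi\ii$ for $\epsilon_i=-1$. On the segment $\re z=0$ we have $Z\in\ii V$. Hence, by \eqref{act},
\begin{equation}\label{Zbr}
\re\dpr{\alpha_i^\vee,Z}=\pm\pi I_i\quad\text{at the two branch points labelled by }i .
\end{equation}
Let $z_0\in\{0,\pi\ii\}$ and $y>0$. Integrating the boundary condition of Proposition \ref{sol}(i), we obtain
\begin{equation}\label{Zbc}
Z(z_0+y)-Z(z_0)-\frac\pi2\sum_{i\in S(\zeta)}I_i\alpha_i\in V_\zeta,\qquad\zeta=2\cosh(z_0+y).
\end{equation}

\subsection{}
We now relate the integrals \eqref{act} to the dynamics, using the factorisation method of \cite{RS}.

\begin{lemma}\label{period}
Suppose that the time-one map of $F=\sum t_ju_j$ fixes a point of $X$ at which all $c_i>2$. Then, at the corresponding point of $U$, we have $dF\in\pi\sum_i\Q\,dI_i$.
\end{lemma}

\begin{proof}
Along the trajectory of this point, solve $\dot\phi_\pm=\phi_\pm M_\pm$ in $G$ with $\phi_\pm(0)=1$. Then $\phi_\pm$ is entire in $w^{\pm1}$. By \eqref{lax}, $L(t)=\mathrm{Ad}(\phi_\pm^{-1})L(0)$ and $\phi_+\phi_-^{-1}=\exp(tM(0))$. So at $t=1$ both $\phi_\pm(w)$ centralise $L(w)$.

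Let $\Sigma$ be the compact Riemann surface of the algebraic function $w\mapsto\lambda(w+w^{-1})$. At a generic point of $\Sigma$, conjugating $L(w)$ to $\lambda$ takes $\phi_\pm(w)$ to well-defined elements $\tau_\pm$ of the maximal torus. They satisfy $\tau_+\tau_-^{-1}=\exp\mu$, where $\mu=\nabla P(\lambda)$. For a root $\alpha$, the functions $\tau_\pm^{\alpha}$ and $\tau_\pm^{-\alpha}$ are eigenvalues of $\mathrm{Ad}\,\phi_\pm$, so they are locally bounded wherever $\phi_\pm$ is holomorphic. Thus $\tau_+$ extends holomorphically over $w\ne\infty$, and $\tau_-$ over $w\ne0$. It follows that $\eta=d\log\tau_+$ is a $V_\CC$-valued differential on $\Sigma$ with poles only over $w=\infty$, where $\eta-d\mu$ is holomorphic. Its periods are coweights multiplied by $2\pi\ii$.

Let $\delta$ be a real tangent vector to $U$. By Proposition \ref{coord}(a),(b), the differential $\omega=\delta\lambda\,dw/w$ is holomorphic on $\Sigma$. By \eqref{Plam}, $\dpr{\mu,\omega}=\delta F\,dw/w$. The Riemann bilinear relation for $\eta$ and $\omega$ therefore expresses $(\deg w)\,\delta F$ as a sum of scalar products of coweights with periods of $\omega$. Neither the coweights nor the cycles depend on $\delta$.

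To find the periods of $\omega$, we continue its primitive $\delta Z$ along loops based at $w=1$. The unit circle adds the imaginary vector $2\,\delta Z(\pi\ii)$. By \eqref{loc}, a loop around a branch point $z_*$ acts as
\[
\delta Z\mapsto\Bigl(\prod_{i\in S}s_i\Bigr)\delta Z+\sum_{i\in S}\dpr{\alpha_i^\vee,(\delta Z)(z_*)}\,\alpha_i .
\]
The real part of the $i$-th coefficient is $\pm\pi\,\delta I_i$, by \eqref{Zbr} and because $\dpr{\alpha_i,\lambda}$ vanishes at $z_*$. These loops generate the fundamental group of the punctured $w$-plane. So the real part of any period of $\omega$ is $\pi\sum_i\delta I_i\,\beta_i$, where the $\beta_i$ lie in the root lattice and do not depend on $\delta$. Since $\delta F$ is real, the lemma follows.
\end{proof}

\subsection{}
By Lemma \ref{image} we may regard the $I_i$ as analytic functions on $X$. By Proposition \ref{jac}, $H=\HH(I)$ with $\HH$ analytic on $\R^n_{\ge0}$.

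\begin{prop}\label{torus}
There are constants $q_i>0$ such that the functions $I_i/q_i$ satisfy Theorem \ref{main}(i).
\end{prop}

\begin{proof}
The map $I$ is proper because $H$ is. Suppose that $dF=0$ at a point of $X$ where all $I_i>0$. Then Lemma \ref{period} applies to every real multiple of $F$, which forces $F=0$. So $I$ is a submersion over $\R^n_{>0}$. Its image meets this open orthant, since the $u_j$ are independent. Being closed, the image equals $\R^n_{\ge0}$.

Take a Liouville torus over $\R^n_{>0}$ and local action variables near it. By Lemma \ref{period}, their differentials are combinations of the $dI_i$ with rational coefficients. These coefficients are continuous, hence constant. So the flow of each $I_i$ has a fixed period on an open set, and by analyticity on all of $X$. Thus $I$ is the moment map of an effective action of an $n$-dimensional torus.

At a point of $I^{-1}(0)$ each $I_i$ is minimal, so $dH=0$. Hence $I^{-1}(0)=\{o\}$. By the equivariant Darboux theorem, near $o$ there are complex coordinates $\xi_k$ in which $I=\frac12\sum_k|\xi_k|^2\,v_k$, where the $v_k$ form a basis of the weight lattice of the torus. Since $I$ is proper, its image near $0$ coincides with the cone spanned by the $v_k$. After renumbering, $v_k$ is therefore $q_k$ times the $k$-th coordinate vector, with $q_k>0$. So $I_k/q_k=\frac12|\xi_k|^2$ near $o$, as required.
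\end{proof}

The constants $q_i$ do not affect Theorem \ref{main}(ii), so in the next section we keep the normalisation \eqref{act}.

\section{The Hessian}\label{s5}

\subsection{}
We use $I_1,\dots,I_n$ as coordinates on $\OO$ and write $\EE=\sum_iI_i\,\partial/\partial I_i$.

\begin{prop}\label{hess}
For any constant vector field $\delta=\sum_iv_i\,\partial/\partial I_i$, we have in the interior of $\OO$
\begin{equation}\label{sos}
\delta^2\HH=\frac1{4h}\sum_k\frac{G_k(c_k)^2}{|\alpha_k|^2}\,\frac{\EE c_k}{c_k^2-4}\,(\delta c_k)^2 .
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the $c_k$ are distinct. On the half-strip $\re z\ge0$, $0\le\im z\le\pi$, put
\[
\Xi=Z-\EE Z,\qquad\Psi=\delta^2Z ,
\]
where the derivatives are taken at fixed $z$. Both functions take values in $\ii V$ on the left side of the half-strip. The operators $1-\EE$ and $\delta^2$ annihilate each $I_i$. So \eqref{Zbc} shows that on the horizontal side starting at $z_0\in\{0,\pi\ii\}$,
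\begin{equation}\label{hom}
\Xi(z)-\Xi(z_0)\in V_\zeta,\qquad\Psi(z)-\Psi(z_0)\in V_\zeta .
\end{equation}
By Proposition \ref{coord}(a), $\Psi'=\delta^2\lambda=O(e^{-\nu\re z})$. Hence $\Psi$ has a limit $\Psi(\infty)$ as $\re z\to\infty$. By \eqref{hom}, $\re\Psi(\infty)$ is orthogonal to the simple roots of both colours. Therefore
\begin{equation}\label{reinf}
\re\Psi(\infty)=0 .
\end{equation}

Integrate $\dpr{\Xi,d\Psi}$ counterclockwise around the half-strip, truncated on the right and indented by small half-circles at the branch points. The integral is zero. We compute the contributions to its imaginary part as the truncation and the indentations are removed.

\emph{The left side.} Both $\Xi$ and $d\Psi$ are imaginary, so the contribution is zero.

\emph{The right side.} Here $\Xi=h\lambda+O(1)$ by Proposition \ref{coord}(a). Differentiating $\frac12\dpr{\lambda,\lambda}=\HH$ twice gives $\dpr{\lambda,\delta^2\lambda}=\delta^2\HH-\dpr{\delta\lambda,\delta\lambda}$, and the last term tends to zero. The contribution is $\pi h\,\delta^2\HH$.

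\emph{The horizontal sides.} Write $\Xi=\Xi(z_0)+\Xi_0$. The constant term integrates to $\pm\dpr{\Xi(z_0),\Psi(\infty)-\Psi(z_0)}$, which is real by \eqref{reinf}. The form $\dpr{\Xi_0,d\Psi}$ is real between the indentations, by \eqref{hom}. It remains to examine it near $y=y_k$, where $y=z-z_0$. By \eqref{loc}, the component of $Z$ orthogonal to $\alpha_k$ is holomorphic there, and
\[
\dpr{\alpha_k,Z(z)-Z(z_0)}=\frac\pi2|\alpha_k|^2I_k-\frac23\,\kappa\,(y_k-y)^{3/2}.
\]
Here $\kappa$ is holomorphic in $(y,I)$, and $\kappa^2=2\sinh y_k\,G_k(c_k)^2$ at $y=y_k$. Up to holomorphic factors, the $\alpha_k$-components of $\Xi_0$ and $\Psi'$ are thus $(y_k-y)^{1/2}$ and $(y_k-y)^{-3/2}$, with leading terms
\[
\dpr{\alpha_k,\Xi_0}=\kappa\,\EE y_k\,(y_k-y)^{1/2}+\dots,\qquad
\dpr{\alpha_k,\Psi'}=-\tfrac14\kappa\,(\delta y_k)^2(y_k-y)^{-3/2}+\dots
\]
So $\dpr{\Xi_0,d\Psi}$ has at most a simple pole at $y_k$, with residue
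\[
r_k=\frac{\kappa^2\,\EE y_k\,(\delta y_k)^2}{4|\alpha_k|^2}
=\frac{G_k(c_k)^2}{4|\alpha_k|^2}\,\frac{\EE c_k}{c_k^2-4}\,(\delta c_k)^2 .
\]
Here we used $dc_k=2\sinh y_k\,dy_k$ and $4\sinh^2y_k=c_k^2-4$. The half-circle is traversed clockwise and contributes $-\pi r_k$.

Adding the contributions gives $h\,\delta^2\HH=\sum_kr_k$, which is \eqref{sos}.
\end{proof}

\subsection{}
We can now prove Theorem \ref{main}(ii) for the untwisted diagrams with $n\ge2$. By Proposition \ref{jac}, the vector $\EE c=J^{-1}I$ is nonnegative. Since $J_{kl}\le0$ for $l\ne k$,
\[
J_{kk}\,\EE c_k=I_k-\sum_{l\ne k}J_{kl}\,\EE c_l\ge I_k=(c_k-2)N_k .
\]
Substituting this into \eqref{sos}, we get
\[
\delta^2\HH\ge\frac1{4h}\sum_k\frac{G_k(c_k)^2N_k}{|\alpha_k|^2(c_k+2)J_{kk}}\,(\delta c_k)^2 .
\]
Both sides are continuous on $\OO$, so the inequality also holds on the boundary. Its coefficients are positive and $J$ is invertible everywhere on $\OO$. Hence the Hessian is positive definite. Its entries are nonnegative by \eqref{sos}, because $\partial c_k/\partial I_i\ge0$.

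Finally, \eqref{act} gives $\EE c_k/(c_k-2)=1-\EE N_k/N_k$, which tends to $1$ as $I\to0$. At $I=0$ we have $\delta I_k=N_k\,\delta c_k$, and $N_k=G_k(2)/(2|\alpha_k|^2)$ by \eqref{N}. Therefore
\begin{equation}\label{bnf}
\delta^2\HH\big|_{I=0}=\frac1{4h}\sum_k|\alpha_k|^2(\delta I_k)^2 ,
\end{equation}
so the Hessian at the origin is diagonal.\qed

\begin{remark}
For $R=A_{N-1}$, the coordinates of $\lambda(\zeta)$ are the roots of the equation $\Delta=\zeta$, and the $c_k$ are the absolute values of $\Delta$ at its critical points. Integration by parts turns \eqref{act} into \eqref{actA}. Formula \eqref{bnf} then says that the quadratic term of $\HH$ is $\frac1{4N}\sum I_k^2$, in agreement with the normal form found in \cite{HK1}.
\end{remark}

\section{Twisted lattices and stability}\label{s6}

\subsection{}
The remaining lattices are obtained by folding \cite{OT}. Let $\sigma$ be an automorphism of an untwisted affine diagram, and take the $g_i$ to be $\sigma$-invariant. Then $\sigma$ acts orthogonally on $V$ and symplectically on $X$, preserving $H$. The restriction of $H$ to $X^\sigma=V^\sigma\times V^\sigma$ has the form \eqref{toda}, with the $\alpha_i$ replaced by their projections to $V^\sigma$. The following choices give all the diagrams not yet treated:
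\[
\begin{array}{l|cccccc}
\text{folded diagram}&A_1^{(1)}&A_{2l}^{(2)}&A_{2l-1}^{(2)}&D_{l+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\[2pt]
\text{original diagram}&A_3^{(1)}&D_{2l+2}^{(1)}&D_{2l}^{(1)}&D_{l+2}^{(1)}&E_7^{(1)}&E_6^{(1)}\\[2pt]
\text{order of }\sigma&2&4&2&2&2&3
\end{array}
\]
So the next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
If Theorem \ref{main} holds for $(X,H)$, then it holds for $(X^\sigma,H|_{X^\sigma})$.
\end{lemma}

\begin{proof}
Let $I_k$ be as in the theorem. The functions $I_k\circ\sigma$ are first integrals of $H$. Since the Hessian is nondegenerate, they are constant on a dense set of Liouville tori, hence on all of them. They also generate an effective action of $\R^n/2\pi\Z^n$, and they vanish at $o$. So $I\circ\sigma=BI$ with $B\in GL_n(\Z)$. As $B$ maps the orthant onto itself, it is a permutation matrix.

The torus and $\sigma$ thus generate a compact group, whose action we linearise at $o$. Then $I_k=\frac12|\xi_k|^2$, and $\sigma$ permutes the complex coordinate lines by unitary maps. Call a cycle $O$ of this permutation \emph{good} if $\sigma^{|O|}$ acts trivially on its lines, and put $I_O=\sum_{k\in O}I_k$. Near $o$, the space $X^\sigma$ is the sum of one complex line for each good cycle. On it,
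\begin{equation}\label{fold}
I_k=I_O/|O|\quad\text{if $k$ lies in a good cycle $O$},\qquad I_k=0\quad\text{otherwise}.
\end{equation}
By analyticity, \eqref{fold} holds on all of $X^\sigma$.

The $I_O$ with $O$ good are $\sigma$-invariant. So they generate a torus action on $X^\sigma$, which near $o$ is the standard action of a torus of dimension $\frac12\dim X^\sigma$. Its moment map is proper. Its only fixed point is $o$, because a fixed point is critical for $H|_{X^\sigma}$. The image of a proper moment map on a connected manifold is closed and convex, and its extreme points are images of fixed points \cite{HNP}. Here the image lies in the orthant and has $0$ as its only extreme point, so it is a cone. It contains a neighbourhood of $0$ in the orthant, so it is the whole orthant. This proves (i).

By \eqref{fold}, the folded Hamiltonian is the composition of $\HH$ with an injective linear map whose columns are nonnegative and have disjoint supports. This gives (ii).
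\end{proof}

Note that \eqref{fold} may place the folded system inside a face of the orthant. The argument therefore needs convexity up to the boundary.

\subsection{}
Let us record the consequences for perturbation theory.

\begin{cor}
Let $H$ be the Toda Hamiltonian \eqref{toda} of any affine type.

(i) The frequencies $\partial\HH/\partial I_i$ are positive and nondecreasing in every action, and the frequency map is injective on $\R^n_{\ge0}$. The Kolmogorov and the isoenergetic nondegeneracy conditions hold on every Liouville torus.

(ii) Let $K\subset\R^n_{>0}$ be compact, and let $f$ be real-analytic on $X$. There are $\varepsilon_0,C_1,C_2>0$ such that, for $0<\varepsilon<\varepsilon_0$, every trajectory of $H+\varepsilon f$ starting in $I^{-1}(K)$ satisfies
\[
|I(t)-I(0)|\le C_1\varepsilon^{1/(2n)}\qquad\text{for}\quad|t|\le\exp\bigl(C_2\,\varepsilon^{-1/(2n)}\bigr).
\]
\end{cor}

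\begin{proof}
The frequencies are positive at $I=0$, because $o$ is a nondegenerate minimum. Theorem \ref{main}(ii) gives their monotonicity, hence their positivity everywhere, and the injectivity of the frequency map. A positive definite form is nondegenerate, and remains so on any hyperplane. This proves (i).

For (ii), cover the compact set $I^{-1}(K)$ by finitely many analytic action-angle charts. In each chart the stated estimate is Nekhoroshev's theorem for an analytic perturbation of an integrable Hamiltonian with positive definite Hessian \cite{P}.
\end{proof}

\begin{remark}
The Toda lattices are limits of the elliptic Calogero--Moser systems, and one may ask whether Theorem \ref{main} holds for those as well. Our proof does not extend to them: it relies on the symmetry $w\mapsto w^{-1}$ of \eqref{spec} and on the reality of the branch points. We leave this question open.
\end{remark}

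\end{document}
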